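\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\G{{\mathcal G}}
\def\Pic{{\mathcal P}}
\def\W{{\mathcal W}}
\def\Cell{{\mathcal S}}
\def\Div{\widetilde{\mathcal D}}
\def\Ab{{\mathfrak A}}
\def\DKP{{\mathcal D}_{\mathrm{KP}}}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator*{\Res}{Res}

\title[KP divisors on arbitrary plabic networks]{Real regular KP divisors on arbitrary plabic networks and the global parametrization of positroid cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
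Abenda and Grinevich attach to a plabic network a rational $\mathtt M$--curve and, for generic weights and a suitable normalization time, a real regular divisor for the corresponding KP-II multiline soliton. We remove both restrictions and determine the image of the construction. Consider a plabic graph, reduced or not and of any valency, in which every internal vertex has a directed path to a boundary sink. For every time, the KP divisor is a real-analytic diffeomorphism from the positive weights modulo gauge onto an explicit blow-up of the space of all real regular divisors. The hypothesis on the graph is necessary; when it fails, the result holds after changing the degrees of the divisor on the components.

In particular every reduced graph parametrizes its whole positroid cell by divisors. This was known for Le--graphs of totally positive Schubert cells. We also prove the conjecture of Abenda and Grinevich that null edge vectors can always be removed without changing the point of the Grassmannian.
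\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kadomtsev--Petviashvili II (KP) equation
\[
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\]
has two classical families of real regular solutions. Multiline solitons are given by real phases and a point of a totally non-negative Grassmannian \cite{Mal,KW}. Finite-gap solutions are given by a smooth curve of genus $g$ and a non-special divisor of degree $g$ \cite{Kr}. By a theorem of Dubrovin and Natanzon \cite{DN}, the latter are real and regular exactly when the curve is an $\mathtt M$--curve and the divisor has one point in each of the $g$ ovals not containing the essential singularity.

Abenda and Grinevich connected the two families in \cite{AG1,AG2,AG3}; see \cite{IK} for an approach through Schottky groups. In \cite{AG3} they start from a trivalent plabic graph $\G$ in which each edge lies on a directed path from boundary to boundary, and they form the rational $\mathtt M$--curve $\Gamma$ dual to $\G$. Their main theorem \cite[\S4.2]{AG3} assumes that the positive weights produce no null edge vector. It states that, for a suitable normalization time, the soliton has a divisor on $\Gamma$ with one point in each finite oval. This leads to a local parametrization of the positroid cell. Reduced bipartite graphs are treated, for divisors away from the nodes, in \cite{A}.

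Four questions are left open in \cite{AG3}.
\begin{enumerate}
\item[(Q1)] Does the parametrization become global after suitable blow-ups, and what is the divisor when the wave function vanishes at a node (\S\S11--12)?
\item[(Q2)] Is every real regular divisor attained at a fixed normalization time (\S1)?
\item[(Q3)] Can null edge vectors always be removed by another choice of positive weights representing the same point? This is conjectured in \S12 and in \cite[Conjecture 6.5]{AG4}.
\item[(Q4)] What happens if the hypothesis on paths is dropped (\S13)?
\end{enumerate}
The closest later work is \cite{AG6}. It settles (Q1) and (Q2) for the Le--graph of a totally positive Schubert cell, by a bijection between the cell and Dubrovin--Natanzon Cartier divisors. That construction needs the wave function not to vanish identically on a white component. On non-reduced graphs this can fail (Section~\ref{sec:example}).

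\smallskip
\paragraph{\textbf{Main results}}
We answer the four questions for arbitrary plabic graphs.

In \textbf{Part 1} the dual graph of the curve is any connected plane graph. We define real regular divisors that may have points at the nodes, and we resolve them by a blow-up $\Div$. Theorem~\ref{thm:abel} states that the Abel map is a diffeomorphism from $\Div$ onto a component of the real Picard variety, provided that the degrees on the components form a break divisor. Proposition~\ref{prop:sharp} shows that this condition is necessary.

In \textbf{Part 2} we apply this to KP. Theorem~\ref{thm:main} constructs the divisor and the wave function for \emph{all} positive weights and \emph{all} normalization times, and shows that at each time
\[
\{\text{positive weights}\}/\text{gauge}\ \longrightarrow\ \Div
\]
is a real-analytic diffeomorphism. This answers (Q1) and (Q2). For reduced graphs the left side is the positroid cell, and the Dubrovin--Natanzon condition is also necessary for regularity (Corollary~\ref{cor:reduced}).

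In \textbf{Part 3} we prove the conjecture (Q3) in Theorem~\ref{thm:null}, and we answer (Q4) in Proposition~\ref{prop:dead}.

\smallskip
\paragraph{\textbf{Remarks and open questions}}
The curve, the use of Lam's relations \cite{Lam} and the idea of blowing up colliding divisor points come from \cite{AG3,AG6}. Counting zeros in ovals goes back to \cite{DN}; related counts appear in \cite{MO} for nodal curves and in \cite{GGT} for planar graphs. Break divisors are due to Mikhalkin and Zharkov \cite{MZ}, see also \cite{ABKS}. Choosing a new section on a subcurve where the old one vanishes is the idea behind limit linear series \cite{EH}. The main new step is Lemma~\ref{lem:count}: a subcurve on which the wave function vanishes carries a smaller copy of the same problem.

We do not treat the boundary of the cell. Its relation to compactified Jacobians, raised in \cite{AG6}, is not addressed here.

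\smallskip
\noindent\textbf{Notations.} The times $\vec t=(t_1=x,t_2,\dots)$ are real, and finitely many are non-zero. The phases are $\kappa_1<\dots<\kappa_n$. We put $\theta(\zeta,\vec t)=\sum_l\zeta^lt_l$, $\theta_j=\theta(\kappa_j,\vec t)$, and $K_J=\prod_{i<j,\ i,j\in J}(\kappa_j-\kappa_i)>0$. Analytic means real-analytic.

\part{Real regular divisors on rational $\mathtt M$--curves}

\section{Curves, line bundles and divisors}

\subsection{The curve and its ovals}
Let $\Lambda$ be a connected graph embedded in the oriented sphere, with vertex set $V$, edge set $E$ and $g+1$ faces, so that $g=|E|-|V|+1$. We write $h'$ for the half-edge opposite to $h$.

For each vertex $v$ take a copy $\Gamma_v$ of $\mathbb{CP}^1$. On its oriented real circle mark distinct points $p_h$, one for each half-edge at $v$, in the cyclic order of the half-edges. The curve $\Gamma$ is obtained by gluing each $p_h$ to $p_{h'}$.

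The marked points cut the real circles into closed arcs. Follow an arc in the positive direction to its end point $p_h$, continue along the arc starting at $p_{h'}$, and so on. The resulting circuits correspond to the faces of $\Lambda$ and are called \emph{ovals}. We regard an oval as an abstract circle, since it may pass twice through a node. One oval $\Omega_0$ is declared \emph{infinite}, and the other $g$ are \emph{finite}. Let $\Omega^+(h)$ be the oval of the arc starting at $p_h$, and $\Omega^-(h)$ the oval of the arc ending there. These are the faces on the two sides of the edge of $h$.

A set $Z\subset V$ is \emph{connected} if the subgraph it induces is connected. Then $g(Z)$ denotes the first Betti number of this subgraph. The subcurve $\Gamma_Z$ is a curve of the same kind, with $g(Z)+1$ ovals.

\begin{definition}\textbf{Break multidegree.}
Let $d=(d_v)_{v\in V}$ be integers, and put $d(Z)=\sum_{v\in Z}d_v$. We call $d$ a \emph{break multidegree} if $d(V)=g$ and $d(Z)\ge g(Z)$ for every connected $Z$. In particular $d_v\ge0$.
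\end{definition}

Until Proposition~\ref{prop:sharp} we fix a break multidegree $d$. We also assume that
\begin{equation}\label{eq:sub}
\text{every edge has an end $v$ with } d_v=0.
\end{equation}
This is achieved by inserting a bivalent vertex of degree $0$ in each edge. The insertion changes neither the break condition nor the line bundles and their sections.

\subsection{Positive line bundles}
A real line bundle $L$ of multidegree $d$ consists of the bundles $\mathcal O(d_v)$ on the $\Gamma_v$ and of real isomorphisms between the fibres at $p_h$ and $p_{h'}$. After choosing bases of the fibres, it is given by gluing constants $c_e\in\R^*$, up to rescaling each $\mathcal O(d_v)$. We always identify glued fibres. The space $H^0(L)$ consists of the collections $s=(s_v)$ of real sections with $s(p_h)=s(p_{h'})$ for all $h$.

\begin{definition}\textbf{Positive line bundles.}
The bundle $L$ is \emph{positive} if its real points form a M\"obius band over each finite oval. The set of isomorphism classes of positive bundles is denoted by $\Pic$.
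\end{definition}

Normalize $c_e=1$ on a spanning tree. The other $g$ edges are dual to a spanning tree of the dual graph. Changing the sign of $c_e$ changes the orientability of $L$ over the two ovals adjacent to $e$. Hence exactly one of the $2^g$ sign patterns is positive, and $\Pic\cong\R_{>0}^g$ is a connected component of the real Picard variety $(\R^*)^g$.

\subsection{Real regular divisors and their resolution}\label{sec:div}
Let $D$ be a set of $g$ real points of the disjoint union of the $\Gamma_v$, with $d_v$ points on $\Gamma_v$. We call $D$ a \emph{Dubrovin--Natanzon (DN) divisor} if it contains no $p_h$ and has exactly one point in each finite oval.

\begin{definition}\textbf{Real regular divisors.}
Let $D^+$ and $D^-$ be obtained by moving all points of $D$ slightly in the positive and in the negative direction, respectively. We call $D$ \emph{real regular} if both $D^+$ and $D^-$ are DN divisors.
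\end{definition}

Let $D$ be real regular, and call $h$ \emph{nodal} if $p_h\in D$. Both $h\mapsto\Omega^+(h)$ and $h\mapsto\Omega^-(h)$ are bijections from the nodal half-edges to the finite ovals containing no other point of $D$ than marked ones. So the rule
\[
\Omega^-(\sigma h)=\Omega^+(h)
\]
defines a permutation $\sigma$ of the nodal half-edges. We call its orbits the \emph{rings} of $D$.

For each $h$ in a ring $C$, join the face $\Omega^-(h)$ to the face $\Omega^+(h)$ across the edge of $h$. The faces $\Omega^+(h)$ are distinct, and the edges are distinct by \eqref{eq:sub}. We obtain a simple closed curve having all $h\in C$ on the same side. Let $Z_C$ be the set of vertices on the other side. Then
\begin{equation}\label{eq:cut}
\text{the half-edges at $Z_C$ of the edges leaving $Z_C$ are the $h'$, $h\in C$.}
\end{equation}

\begin{definition}\textbf{Resolved divisors.}
A \emph{resolved divisor} $(D,\eta)$ is a real regular divisor $D$ together with a non-zero real tangent vector $\eta_h$ at each $p_h\in D$. The vectors of one ring must be all positive or all negative, and they are taken up to a common non-zero factor. The set of resolved divisors is denoted by $\Div$.
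\end{definition}

We describe the analytic structure of $\Div$. Fix a real regular $D$, and an increasing local coordinate $\xi$ centred at each $p_h\in D$. A nearby divisor has a point $\xi=\xi_h$ near $p_h$. The oval $\Omega^+(h)=\Omega^-(\sigma h)$ can receive only the points $\xi_h$ and $\xi_{\sigma h}$. It receives exactly one of them after the positive shift if and only if $\xi_h\ge0\Leftrightarrow\xi_{\sigma h}\ge0$. For the negative shift the condition is $\xi_h>0\Leftrightarrow\xi_{\sigma h}>0$. So the nearby divisor is real regular exactly when, on each ring, the $\xi_h$ are all positive, all negative or all zero.

The resolved divisors lying over a neighbourhood of $D$ are therefore parametrized by the positions of the remaining points and by
\begin{equation}\label{eq:chart}
\xi_h=\lambda_C\,\eta_h\quad(h\in C),\qquad \eta_h>0,\quad\sum_{h\in C}\eta_h=1,\quad|\lambda_C|\ \text{small}.
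\end{equation}
For $\lambda_C=0$ the numbers $\eta_h$ give the tangent vectors of the ring $C$. These are standard charts on the real blow-up of the transversal subspaces $\{\xi_h=0,\ h\in C\}$. They make $\Div$ a Hausdorff analytic manifold of dimension $g$. The DN divisors form the dense open subset $\prod_C\lambda_C\neq0$.

\subsection{The Abel map}
Given $(D,\eta)$, choose real sections $f_v$ of $\mathcal O(d_v)$ with zero set $D\cap\Gamma_v$. For $h$ at $v$, define a non-zero vector in the fibre at $p_h$ by
\begin{equation}\label{eq:a}
a_h=\begin{cases}f_v(p_h)&\text{if $h$ is not nodal},\\ -\partial_{\eta_h}f_v&\text{if $h$ is nodal}.\end{cases}
\end{equation}
Let $\Ab(D,\eta)$ be the bundle obtained by gluing $a_h$ to $a_{h'}$ for all $h$. By \eqref{eq:cut}, multiplying all $a_h$, $h\in C$, by one factor amounts to rescaling the bundle on $Z_C$. Hence the isomorphism class is well defined. For a DN divisor it is $\mathcal O(D)$, the bundle with a section whose divisor is $D$.

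\begin{lemma}\textbf{Analyticity of the Abel map.}
$\Ab$ is an analytic map $\Div\to\Pic$.
\end{lemma}

\begin{proof}
In the chart \eqref{eq:chart} write $f_v=(\xi-\xi_h)u_h$ near $p_h$, where $u_h(p_h)\ne0$. Then $a_h=-\lambda_C\eta_hu_h(p_h)$ if $\lambda_C\neq0$, and $a_h=-\eta_hu_h(p_h)$ if $\lambda_C=0$. The common factor $\lambda_C$ may be dropped. So throughout the chart we may use
\begin{equation}\label{eq:achart}
a_h=-\eta_hu_h(p_h),
\end{equation}
which is analytic and non-zero. For a DN divisor the bundle has a section with exactly one simple zero on each finite oval, so it is positive. By continuity the bundle is positive on the whole chart.
\end{proof}

\section{Inversion of the Abel map}

\begin{theorem}\label{thm:abel}\textbf{The Abel map is a diffeomorphism.}
Let $d$ be a break multidegree.
\begin{enumerate}
\item For every $L\in\Pic$ the space $H^0(L)$ is one-dimensional, and its generator has no zero on $\Omega_0$.
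\item The map $\Ab:\Div\to\Pic$ is an analytic diffeomorphism.
\item On each component where the generator of $H^0(L)$ is not identically zero, its zeros are the points of the divisor $\Ab^{-1}(L)$.
\end{enumerate}
\end{theorem}

We first count the zeros of a section. Then we build local inverses of $\Ab$ by induction on the number of components.

\subsection{Counting zeros in the ovals}
Let $L\in\Pic$ and $0\ne s\in H^0(L)$. Put $Y=\{v: s_v\not\equiv0\}$, and let $Z_1,\dots,Z_r$ be the connected components of $V\setminus Y$. If $h$ is at $Y$ and $h'$ is at some $Z_i$, we call $p_h$ a \emph{cut point} and $p_{h'}$ an \emph{attaching point}. An oval is \emph{pure} if all its arcs lie on $Y$, \emph{null} if none does, and \emph{mixed} otherwise.

\begin{lemma}\label{lem:count}\textbf{Structure of the vanishing locus.}
\begin{enumerate}
\item The oval $\Omega_0$ is pure. The zeros of $s$ on $Y$ are simple. They are the cut points and one unmarked point on each finite pure oval.
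\item Each mixed oval consists of one path on $Y$, joining cut points, followed by one path on some $Z_i$.
\item $d(Z_i)=g(Z_i)$. Exactly one oval of $\Gamma_{Z_i}$ contains attaching points, and its other ovals are finite ovals of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the number of cut points. Altogether the ovals pass twice through each node, and a mixed oval passes at least twice through nodes joining $Y$ to its complement. So there are at most $m$ mixed ovals.

An oval of $\Gamma_{Z_i}$ is an oval of $\Gamma$ exactly when it contains no attaching point. Since $\Lambda$ is connected, at least one of them contains such a point. So the number of null ovals is at most
\[
\sum_i g(Z_i)\le\sum_i d(Z_i)=g-d(Y).
\]
There are $g+1$ ovals in all, so the number $N$ of pure ovals is at least $d(Y)-m+1$.

On $Y$ the section has $d(Y)$ zeros, counted with multiplicity. It vanishes at the $m$ cut points. It also vanishes somewhere on each finite pure oval, because a M\"obius band has no nowhere zero section. Such a zero is not a cut point, since only mixed ovals pass through cut points. It is not at a node inside $Y$ either, since by \eqref{eq:sub} the section is a non-zero constant on one of the two branches. So it is an unmarked point and belongs to only one oval. If $N_{\rm fin}$ is the number of finite pure ovals, we obtain
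\[
d(Y)\ \ge\ m+N_{\rm fin}\ \ge\ m+N-1\ \ge\ d(Y).
\]
Hence every inequality in this proof is an equality. The first two in the last display give (1). Equality for the number of mixed ovals gives (2), and equality for the number of null ovals gives (3).
\end{proof}

The sections of $L$ solve $|E|$ linear equations in $\sum_v(d_v+1)=|E|+1$ unknowns. By Lemma~\ref{lem:count}(1), a section vanishing at a point of $\Omega_0$ is zero. This proves Theorem~\ref{thm:abel}(1). It also shows that the equations are independent, so a generator $s(L)$ of $H^0(L)$ can be chosen analytic in the gluing constants.

Declare the oval of $\Gamma_{Z_i}$ containing the attaching points to be infinite. By Lemma~\ref{lem:count}(3), $d$ restricts to a break multidegree on $Z_i$, and \emph{every} positive bundle on $\Gamma$ restricts to a positive bundle on $\Gamma_{Z_i}$. This allows the induction below.

\subsection{Local inverses}

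\begin{proposition}\label{prop:local}\textbf{Non-zero sections on all components.}
Let $L_0$ be positive. There is a real regular divisor $D$ with the following property. For $L$ near $L_0$ there are non-zero real sections $f_v$ of $\mathcal O(d_v)$ and real numbers $\mu_C$, one for each ring of $D$, analytic in the gluing constants of $L$, such that:
\begin{enumerate}
\item[(a)] at $L_0$ the zeros of $f_v$ are simple and form $D\cap\Gamma_v$;
\item[(b)] $f(p_h)=f(p_{h'})\neq0$ if neither $h$ nor $h'$ is nodal, while $f(p_h)=\mu_Cf(p_{h'})$ with $f(p_{h'})\ne0$ if $h\in C$;
\item[(c)] at $L_0$ the vectors $\eta_h$ defined by $-\partial_{\eta_h}f=f(p_{h'})$ have the same sign along each ring;
\item[(d)] $f_v=s_v(L)$ whenever $s_v(L_0)\not\equiv0$, in particular on all components met by $\Omega_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|V|$. Apply Lemma~\ref{lem:count} to $s(L_0)$. On $Y$ put $f_v=s_v(L)$, which gives (d). On each $Z_i$ take the data provided by the induction hypothesis for $L|_{\Gamma_{Z_i}}$, with divisor $D_i$. Define $D$ by (a).

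The points of $D_i^\pm$ lie one in each null oval on $Z_i$, and $D_i$ avoids the infinite oval of $\Gamma_{Z_i}$. Each finite pure oval contains one unmarked point of $D$. The path on $Y$ of a mixed oval starts at a cut point and ends at a cut point. So this oval contains the positive shift of the first point, the negative shift of the second, and no other point of $D^\pm$. Thus $D$ is real regular.

Consecutive attaching points on the infinite oval of $\Gamma_{Z_i}$ are joined by a piece of a mixed oval. So the cut points adjacent to $Z_i$ form one ring $C_i$. The remaining rings of $D$ are those of the $D_i$.

Let $s^{(i)}(L)$ be the analytic generator of $H^0(L|_{\Gamma_{Z_i}})$ used in the induction. It has no zero on the infinite oval of $\Gamma_{Z_i}$, and it equals $f$ there. Since this space of sections is one-dimensional,
\[
s(L)|_{\Gamma_{Z_i}}=\mu_{C_i}\,s^{(i)}(L)
\]
for an analytic function $\mu_{C_i}$. Evaluating at the attaching points gives (b) for $C_i$. For edges inside $Y$, (b) follows from Lemma~\ref{lem:count}(1), and for edges inside $Z_i$ it holds by induction.

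It remains to prove (c) for $h\in C_i$. On the mixed oval $\Omega^+(h)=\Omega^-(\sigma h)$, the section $f$ is continuous and non-zero except at the two nodes joining $Y$ to $Z_i$. Just after $p_h$ it has the sign of $-\eta_hf(p_{h'})$. Just before $p_{\sigma h}$ it has the sign of $\eta_{\sigma h}f(p_{(\sigma h)'})$. So $f$ changes sign at the first node if and only if $\eta_h>0$, and at the second if and only if $\eta_{\sigma h}<0$. On a M\"obius band exactly one of these changes occurs. Hence $\eta_h$ and $\eta_{\sigma h}$ have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abel}(2) and (3)]
Take the data of Proposition~\ref{prop:local}. The zeros of $f_v$ are simple, so they are real and analytic in $L$. Near a point $p_h$ with $h\in C$, write $f_v=(\xi-\xi_h)u_h$. By (b),
\[
\xi_h=\mu_C\,\hat\eta_h,\qquad \hat\eta_h=-f(p_{h'})/u_h(p_h).
\]
By (c), the $\hat\eta_h$ of one ring have the same sign near $L_0$. Dividing them by their sum gives coordinates \eqref{eq:chart}. We obtain an analytic map $\Phi$ from a neighbourhood of $L_0$ in $\Pic$ to $\Div$. Formula \eqref{eq:achart}, with $\hat\eta_h$ in place of $\eta_h$, reads $a_h=f(p_{h'})$. Together with (b), this shows that $\Ab\circ\Phi=\mathrm{id}$.

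Both manifolds have dimension $g$, so $\Phi$ is a local diffeomorphism. Hence $\Phi(L)$ is a DN divisor for a dense set of $L$. For such $L$ it is the divisor of the generator of $H^0(L)$. So any two of these local inverses agree on a dense subset of their common domain, and they glue to an analytic map $\Phi:\Pic\to\Div$. It satisfies (3), by (a) and (d).

If $D$ is a DN divisor, the generator of $H^0(\Ab(D))$ has divisor $D$, so $\Phi(\Ab(D))=D$. By density and continuity, $\Phi\circ\Ab=\mathrm{id}$ on all of $\Div$.
\end{proof}

\begin{proposition}\label{prop:sharp}\textbf{Necessity of the break condition.}
Suppose that $d\ge0$ and $d(V)=g$, but $d$ is not a break multidegree. Then every real effective divisor $D$ of multidegree $d$ avoiding the nodes is special, that is, $\dim H^0(\mathcal O(D))\ge2$.
\end{proposition}

\begin{proof}
Let $Z$ be connected with $d(Z)<g(Z)$. The gluing equations of the edges inside $Z$ number $g(Z)+|Z|-1$, and they involve $d(Z)+|Z|$ unknowns. So there are at least as many equations as unknowns. The section with divisor $D$ is a non-zero solution, so these equations are dependent. The full system, in $|E|+1$ unknowns, then has rank at most $|E|-1$.
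\end{proof}

\part{The KP divisor of a plabic network}

\section{Plabic networks and multiline solitons}

\subsection{Networks and the boundary measurement map}\label{sec:facts}
Let $\G$ be a planar directed graph in a disk, with univalent boundary vertices $b_1,\dots,b_n$ in cyclic order, and with no component disconnected from the boundary. Internal vertices have any valency. A black vertex has exactly one outgoing edge, and a white vertex has exactly one incoming edge. Orientations with these two properties are called \emph{perfect}. Let $I$ be the set of boundary sources and $k=|I|$. After inserting bivalent black vertices, we assume that each edge has a black end.

Let $\W$ be the space of positive edge weights modulo gauge transformations at the internal vertices. If $\G$ has $g+1$ faces, then $\W\cong\R_{>0}^g$. For a perfect orientation $O$, let $w^O$ be the product of the weights of the edges on which $O$ differs from the given orientation. Put
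\[
T_J(w)=\sum_{O\ \text{with source set }J}w^O .
\]
For $w\ge0$ we have $T_I(w)\ge1$. We use three known facts.

\begin{enumerate}
\item[(F1)] Postnikov's boundary measurement $\Meas(w)$, defined by sums over walks from sources to sinks, has Pl\"ucker coordinates $T_J/T_I$ \cite{Tal,PSW}. The image $\Meas(\W)$ is a positroid cell $\Cell$ \cite{Pos}.
\item[(F2)] If $\G$ is reduced, then $\Meas:\W\to\Cell$ is an analytic diffeomorphism. Moreover $w\mapsto[T_J(w)]$ is a well-defined injection from the non-zero complex weights modulo gauge into the open positroid variety, whose totally non-negative part is $\Cell$ \cite{Pos,MS}.
\item[(F3)] For any $\G$, up to an analytic diffeomorphism of $\W$, the map $\Meas$ is the projection $\Cell\times\R^{g-\dim\Cell}\to\Cell$.
\end{enumerate}
Fact (F3) follows from (F2) and \cite[\S12]{Pos}. Moves and reductions transform $\G$ into a reduced graph and preserve the measurement. On weights modulo gauge a move is a diffeomorphism, and a reduction is a diffeomorphism followed by forgetting coordinates. For instance, parallel edges are merged by $(\alpha,\beta)\mapsto(\alpha+\beta,\alpha/\beta)\mapsto\alpha+\beta$.

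As in \cite{AG3}, we assume that $\Cell$ is irreducible: every index belongs to some base of the positroid but not to all of them. Except in Section~\ref{sec:dead}, we also assume:
\begin{enumerate}
\item[(R)] \emph{From every internal vertex there is a directed path to a boundary sink.}
\end{enumerate}
The graphs of \cite{AG3} satisfy (R). So do reduced graphs without leaves: they admit acyclic perfect orientations \cite{PSW}, and Lemma~\ref{lem:break} shows that (R) does not depend on the perfect orientation.

\subsection{Solitons and the Sato divisor}
Let the $k\times n$ matrix $A$ represent a point of $\Cell$, and put $\varphi_r=\sum_jA_{rj}e^{\theta_j}$. The multiline soliton is $u=2\partial_x^2\log\tau$, where
\begin{equation}\label{eq:tau}
\tau=\mathrm{Wr}(\varphi_1,\dots,\varphi_k)=\sum_J\Delta_J(A)\,K_J\prod_{j\in J}e^{\theta_j}.
\end{equation}
The Darboux operator $\mathfrak D=Q(\partial_x,\vec t)$ is the monic operator of order $k$ annihilating all $\varphi_r$. So $Q(\zeta,\vec t)$ is the unique monic polynomial of degree $k$ with
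\begin{equation}\label{eq:sato}
\big(e^{\theta_j}Q(\kappa_j,\vec t)\big)_{j=1}^n\in\ker A .
\end{equation}
Its roots form the \emph{Sato divisor}. The function $Q(\zeta,\vec t)e^{\theta(\zeta,\vec t)}$ solves the auxiliary linear equations $\partial_{t_l}\psi=B_l\psi$ of the KP hierarchy for this soliton; see \cite[\S3]{AG3}.

\subsection{The curve and the line bundle of a network}
Collapse the boundary of the disk to a vertex $v_0$. This gives a connected plane graph $\Lambda$ and a curve $\Gamma$. On $\Gamma_0=\Gamma_{v_0}$ the marked points are the $\kappa_j$, and $\Omega_0$ is the oval through $P_0=\infty$. On the other components any marked points in the correct cyclic order may be used. For trivalent graphs this is the curve of \cite{AG3}.

Let $\out(v)$ be the number of edges leaving $v$. Put
\begin{equation}\label{eq:deg}
d_{v_0}=k,\qquad d_v=\out(v)-1\quad(v\ne v_0).
\end{equation}
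So $d_v=0$ at a black vertex, and $d_v$ is the valency minus $2$ at a white vertex.

\begin{lemma}\label{lem:break}\textbf{Paths to sinks and the break condition.}
The multidegree \eqref{eq:deg} is a break multidegree if and only if (R) holds.
\end{lemma}

\begin{proof}
Let $Z$ be connected, and let $\out(Z)$ be the number of edges directed from $Z$ to its complement. Summing \eqref{eq:deg} gives
\[
d(Z)-g(Z)=\begin{cases}\out(Z)&\text{if }v_0\in Z,\\ \out(Z)-1&\text{if }v_0\notin Z.\end{cases}
\]
So $d(V)=g$. The break condition says that every connected set avoiding $v_0$ has an outgoing edge, and this is equivalent to (R).
\end{proof}

\emph{Lam's relations} \cite{Lam} involve one variable $z_h$ for each half-edge. We write $z_j$ for the variable at $b_j$. The variables at a black vertex are equal, and those at a white vertex sum to zero. For an edge $e$ with tail half-edge $h$ we require
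\begin{equation}\label{eq:edge}
z_h=(-1)^{\epsilon_e}w_e\,z_{h'} .
\end{equation}
We choose the signature $\epsilon$ so that, for each finite face, the sum of $\epsilon_e$ along its boundary plus the number of its white corners is odd. Such signatures exist and are gauge equivalent to each other, by the spanning tree argument used for $\Pic$. The geometric signatures used in \cite{AG3} have this property \cite{AG5}.

We now read the relations as a line bundle $L(w,\vec t)$ of multidegree $d$.
\begin{itemize}
\item On a black component a section is a constant, equal to all the $z_h$ there.
\item On a white component we realize sections of $\mathcal O(d_v)$ as differentials $\sum_h z_h\,d\zeta/(\zeta-p_h)$ with $\sum_hz_h=0$.
\item On $\Gamma_0$ a section is a polynomial $Q$ of degree at most $k$, and $z_j=e^{\theta_j}Q(\kappa_j)$.
\end{itemize}
The fibres are glued by \eqref{eq:edge}.

\begin{lemma}\label{lem:bundle}\textbf{Positive weights and positive bundles.}
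For each $\vec t$, the map $w\mapsto L(w,\vec t)$ is an analytic diffeomorphism $\W\to\Pic$.
\end{lemma}

\begin{proof}
Take a real section without zeros on a closed arc. Its two end values $z_h$ have the same sign on a black component and on a finite arc of $\Gamma_0$. They have opposite signs on a white component, because a simple pole changes the sign of the differential. An edge contributes the sign $(-1)^{\epsilon_e}$. By the choice of $\epsilon$, the product of these signs along a finite oval is $-1$. So $L(w,\vec t)$ is positive.

The absolute values of the gluing constants are the $w_e$, multiplied by $e^{\pm\theta_j}$ on the boundary edges. Rescaling at $v_0$ has the same effect as the inverse rescaling at all internal vertices. So isomorphism of bundles is gauge equivalence of weights.
\end{proof}

We shall use the following observation twice.
\begin{enumerate}
\item[($*$)] \emph{If a real polynomial with square-free monomials has no zero in the open positive orthant, then its non-zero coefficients all have the same sign.}
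\end{enumerate}
Indeed, a given monomial dominates when its variables equal $\rho$, the others equal $1/\rho$, and $\rho\to\infty$.

The next statement is known for the graphs of \cite{AG3}; see \cite{AG5,A}. We derive it from Theorem~\ref{thm:abel} under the weaker hypothesis (R).

\begin{proposition}\label{prop:meas}\textbf{Boundary values of the solutions.}
For all weights $w\ge0$, Lam's relations have a unique solution with prescribed values at the sinks. It is rational in $w$ with denominator $T_I(w)$. The boundary values $(z_j)$ of all solutions form $\ker A$, where $\Delta_J(A)=T_J(w)/T_I(w)$.
\end{proposition}

\begin{proof}
At an internal vertex $v$ use the $d_v+1$ outgoing variables as coordinates. This gives $|E|-k$ internal unknowns for the $|E|$ equations \eqref{eq:edge}. For $|J|=k$, let $M_J$ be the minor formed by the internal columns followed by the columns $z_j$, $j\in J$.

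Expand $M_J$ by Laplace's rule along the groups of columns belonging to the vertices. A non-zero term assigns each edge to one of its ends, with $d_v+1$ edges going to each internal $v$ and one to each $b_j$, $j\in J$. Direct each edge away from the end to which it is assigned. The terms then correspond to the perfect orientations $O$ with source set $J$. Any $d_v+1$ of the linear forms $z_h$ at $v$ have determinant $\pm1$. Hence $M_J=\sum_O\pm w^O$.

The sections of $L(w,\vec 0)$ vanishing at $P_0$ are those with $\deg Q<k$. They solve a square system with determinant $\sum_JM_JK_J$. By Theorem~\ref{thm:abel}(1), this determinant is non-zero for all $w>0$. The monomials $w^O$ are square-free and distinct. So ($*$) gives $M_J=\pm T_J$, with a sign independent of $J$.

Since $T_I\geq1$ for $w\ge0$, the solution is determined by the sink values. Eliminating the internal unknowns leaves $k$ equations $Az=0$ with $\Delta_J(A)=M_J/M_I$.
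\end{proof}

\section{The KP divisor and wave function for all weights and times}

\begin{definition}\textbf{The KP divisor.}
For $w\in\W$ and any $\vec t$, put
\[
\DKP(w,\vec t)=\Ab^{-1}\big(L(w,\vec t)\big)\in\Div .
\]
\end{definition}

Gauge transformations of the weights or of the signature do not change $L(w,\vec t)$. Neither does a change of perfect orientation, with the weights of the reversed edges inverted. So $\DKP$ is invariant under all these operations.

\begin{theorem}\label{thm:main}\textbf{Existence, uniqueness and global parametrization.}
Let $\G$ satisfy (R), and let $\vec t_0$ be any time.
\begin{enumerate}
\item The map $w\mapsto\DKP(w,\vec t_0)$ is an analytic diffeomorphism $\W\to\Div$. In particular, every DN divisor of multidegree \eqref{eq:deg} is the KP divisor of exactly one gauge class of positive weights. Moreover $\DKP(w,\vec t)$ is analytic in $(w,\vec t)$.
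\item The part of $\DKP(w,\vec t_0)$ on $\Gamma_0$ is the Sato divisor of $\Meas(w)$ at time $\vec t_0$.
\item Let $(D,\eta)=\DKP(w,\vec t_0)$, with representatives $\eta_h$ fixed. For every $\vec t$ there is a unique function $\psi(\cdot,\vec t)$ on the components of $\Gamma$ such that:
\begin{enumerate}
\item[(i)] on $\Gamma_0$ it is $e^{\theta(\zeta,\vec t)-\theta(\zeta,\vec t_0)}$ times a rational function equal to $1$ at $P_0$, and on the other components it is rational;
\item[(ii)] its poles away from $P_0$ are simple and belong to $D$;
\item[(iii)] $\psi(p_h)=\psi(p_{h'})$ if neither $h$ nor $h'$ is nodal, and for nodal $h$
\[
\Res_{p_h}\psi\,d\xi=-d\xi(\eta_h)\,\psi(p_{h'}).
\]
\end{enumerate}
This function is real at real points and analytic in all real times. It solves the auxiliary linear equations of the soliton $\Meas(w)$. On $\Gamma_0$ it is the normalized Sato wave function.
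\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) follows from Theorem~\ref{thm:abel} and Lemma~\ref{lem:bundle}.

The generator $s(\vec t)$ of $H^0(L(w,\vec t))$ does not vanish at $P_0\in\Omega_0$. So we can normalize its polynomial on $\Gamma_0$ to be monic of degree $k$. By Proposition~\ref{prop:meas} and (F1), this polynomial satisfies \eqref{eq:sato}, so it is $Q(\zeta,\vec t)$. Item (2) now follows from Theorem~\ref{thm:abel}(3).

For (3), we use $\Ab(D,\eta)\cong L(w,\vec t_0)$. We can scale the sections $f_v$ in \eqref{eq:a} so that $L(w,\vec t_0)$ glues $a_h$ to $a_{h'}$, and so that $f_{v_0}=Q(\zeta,\vec t_0)$. Put
\[
s_v=\psi f_v\quad(v\ne v_0),\qquad s_{v_0}=e^{\theta(\zeta,\vec t_0)-\theta(\zeta,\vec t)}\,\psi f_{v_0}.
\]
Conditions (i) and (ii) say that the $s_v$ are holomorphic sections and that $s_{v_0}$ is monic of degree $k$. The value of $\psi f_v$ at $p_h$ is $\psi(p_h)a_h$ if $h$ is not nodal. If $h$ is nodal, it is $-a_h\Res_{p_h}(\psi\,d\xi)/d\xi(\eta_h)$. So (iii) says that $s$ satisfies the gluing equations of $L(w,\vec t)$. These equations are real, so by Theorem~\ref{thm:abel}(1) their only complex solution with this normalization is $s=s(\vec t)$. This proves existence, uniqueness, reality and analyticity.

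On $\Gamma_0$ we obtain
\[
\psi=\frac{Q(\zeta,\vec t)\,e^{\theta(\zeta,\vec t)}}{Q(\zeta,\vec t_0)\,e^{\theta(\zeta,\vec t_0)}} .
\]
By Proposition~\ref{prop:meas}, on each other component $\psi$ is a linear combination of the functions $e^{\theta_j}Q(\kappa_j,\vec t)$, with coefficients independent of $\vec t$. So it solves the same linear equations.
\end{proof}

\begin{remark}\textbf{Comparison with \cite{AG3}.}
Suppose that no variable $z_h$ of $s(\vec t_0)$ vanishes, which is the case treated there. Then $D$ is a DN divisor, and $\psi=z_h(\vec t)/z_h(\vec t_0)$ at the nodes. On a trivalent white component, place the marked points at $0,1,\infty$, with residues $z_{h_1},z_{h_2},z_{h_3}$. The differential vanishes at $\zeta=z_{h_1}/(z_{h_1}+z_{h_2})$, which is the divisor point of \cite{AG3}. So Theorem~\ref{thm:main} extends that construction, and by density it is its only continuous extension.
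\end{remark}

\section{Reduced graphs}

\begin{corollary}\label{cor:reduced}\textbf{Global parametrization of positroid cells.}
Let $\G$ be reduced and satisfy (R), and let $\vec t_0$ be any time.
\begin{enumerate}
\item The KP divisor is an analytic diffeomorphism $\Cell\to\Div$.
\item For positive weights, the section $s(\vec t)$ never vanishes identically on a component of positive degree. Each ring surrounds a tree of components of degree $0$.
\item Let $D$ be any conjugation-invariant effective divisor of multidegree \eqref{eq:deg} avoiding the nodes. Write $\mathcal O(D)=L(w,\vec t_0)$ with non-zero real weights $w$. Then the function \eqref{eq:tau} with $\Delta_J=T_J(w)$ has no real zero $\vec t$ if and only if $D$ is a DN divisor.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Theorem~\ref{thm:main} and (F2).

For (2), let $Z$ be one of the sets $Z_i$ of Lemma~\ref{lem:count}. It does not contain $v_0$. For all positive weights, the solutions of the relations inside $Z$ form a line, and their values at the attaching points are non-zero. Suppose that $g(Z)>0$, and vary the weight of one edge on a cycle of $Z$. The values at the attaching points change by positive factors, which we compensate on the edges joining $Z$ to its complement. This changes the gauge class of $w$ but not $\ker A$, contradicting (F2). Hence $d(Z)=g(Z)=0$.

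For (3), a DN divisor gives a positive bundle, so $w$ is gauge equivalent to positive weights and $\tau$ has no zero. Conversely, up to a common factor the numbers $e^{\theta_j}$ take all positive values as $\vec t$ varies. So if $\tau$ has no zero, ($*$) shows that the non-zero $T_J(w)$ have one sign. By (F2), the point $[T_J(w)]$ lies in $\Cell$ and $w$ is gauge equivalent to positive weights. Then $\mathcal O(D)$ is positive, and $D$ is a DN divisor by Lemma~\ref{lem:count}.
\end{proof}

Contract each maximal tree of components of degree $0$ to a multiple point. At the point surrounded by a ring, the functions $\xi/d\xi(\eta_h)$ on the branches form a local equation of a Cartier divisor. So for reduced graphs the resolved divisors can be read as Cartier divisors, and Corollary~\ref{cor:reduced} extends the parametrization of \cite{AG6} to all reduced graphs and all irreducible cells.

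\section{Example: a white component on which the wave function vanishes}\label{sec:example}

Take the network for $[1,w_2,w_3]\in Gr^{\mathrm{TP}}(1,3)$ with one trivalent white vertex $U$, as in \cite[\S11]{AG3}. Insert in the edge from $U$ to $b_2$ a white vertex $U'$, followed by two parallel edges of weights $\alpha,\beta$ and a black vertex. Then $g=3$ and $w_2=\alpha+\beta$. At $\vec t_0=\vec0$, with suitable labels of the marked points, the divisor points on $\Gamma_0$, $\Gamma_U$ and $\Gamma_{U'}$ are
\[
\gamma_0=\frac{\kappa_1+w_2\kappa_2+w_3\kappa_3}{1+w_2+w_3},\qquad
\gamma_U=1+\frac{w_2(\gamma_0-\kappa_2)}{\gamma_0-\kappa_1},\qquad
\gamma_{U'}=\frac{\alpha}{\alpha+\beta}.
\]
When $w_3=(\kappa_2-\kappa_1)/(\kappa_3-\kappa_2)$, the points $\gamma_0=\kappa_2$ and $\gamma_U=1$ form a ring. It surrounds a subcurve $Z$ with $d(Z)=g(Z)=1$, and $s(\vec 0)$ vanishes identically on $\Gamma_{U'}$. The point $\gamma_{U'}$ is the zero of the section of $L|_{\Gamma_Z}$, and it determines $\alpha/\beta$. The tangent vectors of the ring record the limit $w_2/(\kappa_2-\kappa_1)$ of $(\gamma_U-1)/(\gamma_0-\kappa_2)$, which determines $\alpha+\beta$.

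\part{Degenerate networks}

\section{Elimination of null edge vectors}

By Proposition~\ref{prop:meas}, each variable $z_h$ is a linear form in the sink values. Up to non-zero factors, these forms are the \emph{edge vectors} of \cite{AG3,AG4}. An edge vector is \emph{null} if the form is zero.

\begin{theorem}\label{thm:null}\textbf{Null edge vectors can be removed.}
Let $\G$ satisfy (R), and let $[A]\in\Cell$. The weights without null edge vectors form a non-empty, open and dense subset of $\Meas^{-1}([A])$. For such weights, and any fixed $t_2,t_3,\dots$, the KP divisor is a DN divisor for all $x$ outside a discrete set.
\end{theorem}

\begin{proof}
For an internal vertex $v$, let $F_v$ be the form on the incoming half-edge if $v$ is white, and the common form if $v$ is black. Put $F_{b_j}=z_j$. The relations become
\begin{equation}\label{eq:F}
F_v=\sum_{e=(v\to u)}\pm\,w_eF_u\qquad(v\text{ internal or a source}),
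\end{equation}
with signs independent of $w$. The forms at the sinks are non-zero. It suffices to find positive weights representing $[A]$ with $F_v\ne0$ for all internal $v$.

\emph{Step 1: non-negative weights.} Start from any positive $w$ representing $[A]$, and let $Z$ be the set of internal vertices with $F_v=0$. For $v\in Z$, let $e_v$ be the first edge of a shortest directed path from $v$ to a sink. Define $w^\circ$ from $w$ by setting to zero the weights of
\begin{itemize}
\item the edges directed from a vertex outside $Z$ to a vertex of $Z$;
\item the edges leaving a vertex $v\in Z$, except $e_v$.
\end{itemize}
Put $F^\circ_v=F_v$ for $v\notin Z$. For $v\in Z$, with $e_v=(v\to u)$, define $F_v^\circ=\pm w_{e_v}F^\circ_u$ by induction on the distance to the sinks, using the sign in \eqref{eq:F}.

These forms solve \eqref{eq:F} for $w^\circ$, because the terms removed from the equations with $v\notin Z$ were zero. They are non-zero at all internal vertices and unchanged at the boundary. By Proposition~\ref{prop:meas}, the weights $w^\circ$ give the same point $[A]$.

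\emph{Step 2: positive weights.} Consider the directed walks from a source to a sink that use only edges with $w^\circ_e>0$. Let $\mathcal H$ be their union. It is a perfectly oriented plabic graph, and by irreducibility it contains all boundary vertices. The boundary measurement of $w^\circ$ is that of $\mathcal H$. So the cell of $\mathcal H$ contains $[A]$ and is therefore $\Cell$. By (F3), the measurement map of $\mathcal H$ is a submersion onto $\Cell$.

Replace the zero weights of $w^\circ$ by $\delta$, and let the weights $a$ on $\mathcal H$ vary near their value $a^\circ$. The resulting point $\Theta(\delta,a)$ of the Grassmannian is analytic near $(0,a^\circ)$, since $T_I(w^\circ)\ge1$. It lies in $\Cell$ for $\delta\ge0$. Let $\pi$ be a local analytic retraction of the Grassmannian onto the submanifold $\Cell$ near $[A]$. The implicit function theorem gives an analytic curve $a(\delta)$ with
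\[
a(0)=a^\circ,\qquad \pi\big(\Theta(\delta,a(\delta))\big)=[A].
\]
For small $\delta>0$ all weights are positive and $\Theta(\delta,a(\delta))=[A]$. The forms $F_v$ are close to the $F_v^\circ$, so they are non-zero.

\emph{Step 3: density and smooth divisors.} By (F3), the fibre $\Meas^{-1}([A])$ is a connected analytic manifold. By Step 2, each condition $F_v=0$ defines a proper analytic subset of it. This proves the first assertion.

If $z_h=\sum_{j\notin I}c_jz_j$ with $c\ne0$, its value on $s(\vec t)$ is $\mathfrak D\big(\sum_{j\notin I}c_je^{\theta_j}\big)$. If this vanished for all $x$, then $c$ would lie in the row space of $A$. That is impossible, since $c$ vanishes on $I$ and $\Delta_I(A)\ne0$. So each $z_h$ has only isolated zeros in $x$. Away from these zeros no divisor point is at a node.
\end{proof}

In particular, the existence theorem of \cite{AG3} applies, on every graph of that paper, to every point of the cell.

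\section{Graphs with vertices that reach no sink}\label{sec:dead}

Suppose now that (R) fails. Let $Z$ be the set of internal vertices with no directed path to a sink, and let $Y$ be the set of the other vertices, including the boundary ones. Every edge between $Y$ and $Z$ is directed towards $Z$. It starts at an internal white vertex, because a black vertex of $Y$ has its only outgoing edge inside $Y$, and so does a source, by irreducibility.

Reverse these edges. Then orient the edges inside $Z$ so that each vertex of $Z$ has a directed path to $Y$; this is possible because $\Lambda$ is connected. Let $d'$ be defined by \eqref{eq:deg} for the new orientation, and subdivide edges again to ensure \eqref{eq:sub}.

\begin{proposition}\label{prop:dead}\textbf{The corrected degrees.}
If (R) fails, every real effective divisor of the original multidegree \eqref{eq:deg} avoiding the nodes is special. With the multidegree $d'$ and the line bundle defined in the proof, the three statements of Theorem~\ref{thm:main} hold on the same curve.
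\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:break} and Proposition~\ref{prop:sharp}. The proof of Lemma~\ref{lem:break} does not use perfectness, so $d'$ is a break multidegree.

On a white component of $Y$, realize $\mathcal O(d'_v)$ by differentials with poles only at the half-edges inside $Y$. Treat the black components of $Y$ and $\Gamma_0$ as before. Choose any bases in the fibres at the edges meeting $Z$. Glue by \eqref{eq:edge}, with signs that make the bundle positive. Then Lemma~\ref{lem:bundle} holds.

The equations of the edges inside $Y$ involve no unknown on $Z$. They are Lam's relations for the subnetwork on $Y$. The number of the other equations is $\sum_{v\in Z}(d'_v+1)$, which is the number of unknowns on $Z$. So the system is block triangular, and $M_J=M^ZM_J^Y$ with $M^Z$ independent of $J$.

By Theorem~\ref{thm:abel}(1), both $M^Z$ and $\sum_JM_J^YK_J$ are non-zero for all positive weights. The proof of Proposition~\ref{prop:meas} now shows that the boundary values form $\ker A$, where $[A]$ is the measurement of the subnetwork on $Y$. This is $\Meas(w)$, since no walk from a source to a sink of $\G$ meets $Z$. The values on $Z$ are linear in the sink values because $M^Z\neq0$. The proof of Theorem~\ref{thm:main} then applies unchanged.
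\end{proof}

\end{document}
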